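\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{leme}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
{\Large Clifford relations for geometric induction and restriction via alternating functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section*{Introduction}

In 2016, Caroline Gruson and Vera Serganova (\cite{GS16}) showed that geometric induction and restriction satisfy the relations of an infinite Clifford algebra on the sum of the Grothendieck groups of all the supergroups $SOSP(2m+1,2n)$. Their model was Zelevinsky's treatment of the finite general linear groups (\cite{Zel}).

The purpose of this paper is to give a short proof of their theorem, valid on the whole Grothendieck group and for all values of the indices.

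\bigskip

The ordinary groups $SO(2m+1)$ show what to expect. The product of a character with the Weyl denominator is an alternating function of $m$ variables. By the theorems of Bott and Kostant (\cite{Bott}, \cite{Kos}), induction acts on this function as exterior multiplication by $z^a-z^{-a}$, and restriction takes the coefficient of $z^b$ in one variable. The Clifford relations are then the usual ones between exterior multiplication and contraction.

For a supergroup, the same product is a rational function in two kinds of variables. We view it as a single alternating function on a power of a curve with two components, and we take coefficients in the expansion at infinity. Two of the three relations are again formal. The third says that two such expansions can be made in either order. This fails for general rational functions. For characters it holds because, by supersymmetry, the pole that links the two variables can be removed by subtracting one explicit term, and that term vanishes at infinity.

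\bigskip

The argument of \cite{GS16}, which is the only earlier one we know of, treats the relations and the signs of the indices case by case. Along with computations of characters, it uses an adjunction on projective modules, Hochschild--Serre spectral sequences, Kostant's theorem, and a reduction to the even case through a Koszul complex. None of these is needed here. Our one geometric input, also used in \cite{GS16}, is the standard formula (\ref{euler}) for the Euler characteristic of a single vector bundle.

Several ingredients have a history. For ordinary groups, related operators are those of Bernstein (see \cite{Zel}) and the orthogonal and symplectic vertex operators of Jing and Nie (\cite{JN}). Lemma \ref{susy} is the easy half of the description of the character ring by Sergeev and Veselov (\cite{SV1}). The same authors computed Euler characters by alternation in the variables $u_i,v_j$ used below (\cite{SV2}). For $GL(m,n)$, Sergeev (\cite{Ser}) expressed the pairing between projective and finite dimensional modules as a coefficient in an expansion involving the Weyl denominator.

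\section{Basic setting}

The ground field is $\mathbb C$, and we follow the conventions of \cite{GS16}. For $m,n\geq0$, let $G_{m,n}=SOSP(2m+1,2n)$. Its positive even roots are taken to be
$$\varepsilon_i,\quad \varepsilon_i\pm\varepsilon_k\ (i>k),\quad 2\delta_j,\quad \delta_j\pm\delta_l\ (j>l),$$
and its odd roots are $\pm\delta_j$ and $\pm\varepsilon_i\pm\delta_j$. Here $1\le i,k\le m$ and $1\le j,l\le n$. The Weyl group $W$ permutes the $\varepsilon_i$, permutes the $\delta_j$, and changes their signs.

Write $\mathcal F_{m,n}$ for the category of finite dimensional $G_{m,n}$-modules, $\mathcal K_{m,n}$ for its Grothendieck group, and $\mathcal K=\bigoplus_{m,n}\mathcal K_{m,n}$. As in \cite{GS16}, a class is identified with its character $\Ch$. In other words parity shifts are disregarded; $\Ch$ is then injective, since a simple module is determined by its highest weight.

Put
$$x_i=e^{\varepsilon_i},\quad y_j=e^{\delta_j},\quad u_i=x_i+x_i^{-1},\quad v_j=y_j+y_j^{-1},$$
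and $\langle z\rangle=z^{1/2}-z^{-1/2}$. By $W$-invariance, a character is a polynomial which is symmetric in the $u_i$ and in the $v_j$. Let
$$D_0=\prod_{\alpha\in\Delta_0^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad D_1=\prod_{\alpha\in\Delta_1^+}(e^{\alpha/2}+e^{-\alpha/2}).$$
The product $D_1$ is $W$-invariant and does not depend on the choice of the positive odd roots. Grouping the roots in pairs gives
\begin{equation}\label{denom}
D_{m,n}:=\frac{D_0}{D_1}=\prod_i\langle x_i\rangle\prod_j\langle y_j\rangle\;
\frac{\prod_{i>k}(u_i-u_k)\prod_{j>l}(v_j-v_l)}{\prod_{i,j}(u_i+v_j)}.
\end{equation}
The {\it numerator} of a module, or of a class, $M$ in $\mathcal K_{m,n}$ is
$$\mathcal N(M):=D_{m,n}\Ch(M).$$
It is a rational function of the $x_i^{1/2}$ and $y_j^{1/2}$, alternating in the $x_i$ and in the $y_j$.

We shall use the Euler characteristic formula (\cite{GS10}, Proposition 1). Let $P\subset G=G_{m,n}$ be a parabolic subgroup containing a Borel subgroup with the above positive even roots. Let $\rho=\rho_0-\rho_1$, where $\rho_0$ and $\rho_1$ are the half sums of the positive even and odd roots. Let $L$ be the Levi part of $P$, let $V$ be a finite dimensional $L$-module, inflated to $P$, and let $\mathcal L(V^*)$ be the bundle on $G/P$ induced from $V^*$. Then
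\begin{multline}\label{euler}
D_{m,n}\sum_i(-1)^i\Ch\big(H^i(G/P,\mathcal L(V^*))^*\big)\\
=\sum_{w\in W}\det(w)\,w\left(\frac{e^\rho\Ch(V)}{\prod_{\alpha\in\Delta_1^+(L)}(1+e^{-\alpha})}\right).
\end{multline}
This is Bott's formula in disguise, as Penkov observed (\cite{Pen}). Indeed, filter $\mathcal L(V^*)$ by the powers of the ideal generated by the odd functions. The associated graded is a homogeneous bundle on the ordinary variety $G_0/P_0$. The dual of its fibre has character $\chi=\Ch(V)\prod(1+e^{-\alpha})$, the product being over the positive odd roots outside $L$. By Bott's formula, the alternating sum on the left of (\ref{euler}) is $D_0^{-1}\sum_w\det(w)\,w(e^{\rho_0}\chi)$. It remains to take out the invariant factor $D_1$.

\section{Alternating functions}

Let $X=X_+\sqcup X_-$ be the disjoint union of two copies of $\mathbb C^*$, each with a coordinate written $z^{1/2}$. A rational function on $X^d$ means one rational function on each of its $2^d$ components. Let $\mathcal A_d$ be the space of those which change sign when two arguments are exchanged, and let $\mathcal A=\bigoplus_{d\geq0}\mathcal A_d$, with $\mathcal A_0=\mathbb C$.

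For $a,b\in\frac12+\mathbb Z$ we define a function $\varphi_a$ on $X$ and a linear form $\ell_b$ on the rational functions on $X$:
\begin{itemize}
\item $\varphi_a(z)$ is $z^{|a|}-z^{-|a|}$ on $X_{\sgn(a)}$, and is $0$ on the other component;
\item $\ell_b(f)$ is the coefficient of $z^{|b|}$ in the Laurent expansion at $z=\infty$ of the restriction of $f$ to $X_{\sgn(b)}$.
\end{itemize}
Thus $\ell_b(\varphi_a)=\delta_{a,b}$. When there are several variables, $\ell_b^z$ denotes this operation in the variable $z$, over the field of rational functions of the others.

Exterior multiplication and contraction act on $F\in\mathcal A_d$ by
\begin{align*}
(\psi_aF)(z_0,\dots,z_d)&=\sum_{i=0}^d(-1)^i\varphi_a(z_i)\,F(z_0,\dots,\widehat{z_i},\dots,z_d),\\
(\psi_b^*F)(z_2,\dots,z_d)&=\ell_b^z\,F(z,z_2,\dots,z_d),
\end{align*}
with $\psi_b^*=0$ on $\mathcal A_0$. Both operators preserve $\mathcal A$.

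\begin{leme}\label{formal}
On $\mathcal A$ one has $\psi_a\psi_b+\psi_b\psi_a=0$ and $\psi_a\psi_b^*+\psi_b^*\psi_a=\delta_{a,b}$. For $F\in\mathcal A_d$ with $d\geq2$,
\begin{equation}\label{comm}
(\psi_a^*\psi_b^*+\psi_b^*\psi_a^*)F=(\ell_a^t\ell_b^z-\ell_b^z\ell_a^t)\,F(z,t,\dots).
\end{equation}
\end{leme}

\begin{proof}
In $\psi_a\psi_bF$, the term with $z_i$ and $z_j$ omitted ($i<j$) has the coefficient
$$(-1)^{i+j}\big(\varphi_a(z_j)\varphi_b(z_i)-\varphi_a(z_i)\varphi_b(z_j)\big),$$
which is skew in $a,b$. Next, apply $\ell_b^{z_0}$ to the sum defining $\psi_aF$. The term $i=0$ gives $\delta_{a,b}F$, and the other terms give $-\psi_a\psi_b^*F$. Finally, (\ref{comm}) follows from $F(t,z,\dots)=-F(z,t,\dots)$.
\end{proof}

From now on, the $x_i$ are variables on $X_+$ and the $y_j$ are variables on $X_-$. For $M\in\mathcal K_{m,n}$, there is a unique $\Phi(M)\in\mathcal A_{m+n}$ such that
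$$\Phi(M)(x_m,\dots,x_1,y_n,\dots,y_1)=\mathcal N(M)$$
and $\Phi(M)$ vanishes unless exactly $m$ of its arguments lie in $X_+$. Different pairs $(m,n)$ occupy different components. We therefore obtain an {\it injective} additive map
$$\Phi:\mathcal K\longrightarrow\mathcal A.$$

\section{Induction and restriction on numerators}

To the pair $(m,n)$ and a sign we attach the following data, assuming $m\geq1$ in the first line and $n\geq1$ in the second.
$$\begin{array}{c|cccc}
\text{sign}&(m',n')&\varpi&z=e^\varpi&r\\ \hline
+&(m-1,n)&\varepsilon_m&x_m&m-n-\frac12\\[2pt]
-&(m,n-1)&\delta_n&y_n&n-m-\frac12
\end{array}$$
Let $P\subset G_{m,n}$ be the parabolic subgroup whose nilradical $\mathfrak r$ is the sum of the root spaces in which $\varpi$ has a positive coefficient. Its Levi part is $Z\times G_{m',n'}$ with $Z\simeq\mathbb C^*$. Half the sum of the even roots of $\mathfrak r$, minus half the sum of its odd roots, equals $r\varpi$. Hence
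\begin{equation}\label{ratio}
\frac{D_{m,n}}{D_{m',n'}}=z^r\,\frac{\prod_{\alpha\in\Delta_0(\mathfrak r)}(1-e^{-\alpha})}{\prod_{\alpha\in\Delta_1(\mathfrak r)}(1+e^{-\alpha})}.
\end{equation}

\begin{defi}[\cite{GS16}]
Let $a,b\in\frac12+\mathbb Z$. For $M\in\mathcal F_{m',n'}$, with the data attached to the sign of $a$, set
$$\gamma^a[M]=\sgn(a)^m\sum_i(-1)^i\big[H^i\big(G_{m,n}/P,\mathcal L(\mathbb C_{(|a|-r)\varpi}\boxtimes M)^*\big)^*\big].$$
For $M\in\mathcal F_{m,n}$, with the data attached to the sign of $b$, set
$$\eta_b[M]=\sgn(b)^m\sum_j(-1)^j\big[\operatorname{Hom}_Z\big(\mathbb C_{(|b|-r)\varpi},H^j(\mathfrak r,M)\big)\big].$$
It is understood that $\eta_b[M]=0$ if $b>0$ and $m=0$, or if $b<0$ and $n=0$.
\end{defi}

\begin{prop}\label{intertwine}
One has $\Phi\circ\gamma^a=\psi_a\circ\Phi$ and $\Phi\circ\eta_b=\psi_b^*\circ\Phi$.
\end{prop}

\begin{proof}
In each identity, both sides are alternating and have the same number of arguments in $X_+$ on their support. So we may compare them with the arguments in the order used to define $\Phi$.

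{\it Induction.} Primes will refer to $G_{m',n'}$. Apply (\ref{euler}) to $V=\mathbb C_{(|a|-r)\varpi}\boxtimes M$. Since $\rho=\rho'+r\varpi$, the fraction in (\ref{euler}) equals $z^{|a|}e^{\rho_0'}\Ch(M)/D_1'$. All its factors except $e^{\rho_0'}$ are $W'$-invariant, and $\sum_{w\in W'}\det(w)e^{w\rho_0'}=D_0'$ by Weyl's denominator formula. Summing first over $W'$, we get
$$\sgn(a)^m\,\mathcal N(\gamma^a[M])=\sum_{w\in W/W'}\det(w)\,w\big(z^{|a|}\mathcal N(M)\big).$$
A coset is determined by $w(z)$, which is some $x_i^{\pm1}$ if $a>0$, and some $y_j^{\pm1}$ if $a<0$. In these two cases the sum is, respectively,
\begin{gather*}
\sum_{i=1}^m(-1)^{m-i}\varphi_a(x_i)\,\Phi(M)(x_m,\dots,\widehat{x_i},\dots,x_1,y_n,\dots,y_1),\\
\sum_{j=1}^n(-1)^{n-j}\varphi_a(y_j)\,\Phi(M)(x_m,\dots,x_1,y_n,\dots,\widehat{y_j},\dots,y_1).
\end{gather*}
In the list $(x_m,\dots,x_1,y_n,\dots,y_1)$, there are $m-i$ entries before $x_i$ and $m+n-j$ entries before $y_j$. So in both cases the sum is the value of $\sgn(a)^m\psi_a\Phi(M)$ on this list.

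{\it Restriction.} If there is no variable of the sign of $b$, both sides vanish. Otherwise, compute $H^\bullet(\mathfrak r,M)$ by the cochain complex $\Lambda^\bullet(\mathfrak r^*)\otimes M$, where exterior powers are taken in the super sense. The weights of $Z$ on $\mathfrak r^*$ are negative, so each $Z$-weight space of the whole complex is finite dimensional. We may thus replace cohomology by cochains in the alternating sum. By (\ref{ratio}), the series $\sum_j(-1)^j\Ch(\Lambda^j(\mathfrak r^*)\otimes M)$ is the expansion at $z=\infty$ of
$$z^{-r}\,\mathcal N(M)/D_{m',n'}.$$
Its coefficient of $z^{|b|-r}$ gives
$$\mathcal N(\eta_b[M])=\sgn(b)^m\,\ell_b^z\,\mathcal N(M).$$
The factor $\sgn(b)^m$ is the sign produced by moving $z$ to the front of the list $(x_m,\dots,x_1,y_n,\dots,y_1)$. So the right hand side is the required value of $\psi_b^*\Phi(M)$.
\end{proof}

\section{The Clifford relations}

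It remains to see that (\ref{comm}) vanishes on the image of $\Phi$. We need the following well known property of characters (\cite{SV1}, Section 4).

\begin{leme}\label{susy}
Let $M\in\mathcal F_{m,n}$ with $m,n\geq1$. After the substitution $y_n=-x_m$, the character $\Ch(M)$ does not depend on $x_m$.
\end{leme}

\begin{proof}
Let $\alpha=\varepsilon_m-\delta_n$. Choose root vectors $E_{\pm\alpha}$ so that $[E_\alpha,E_{-\alpha}]$ acts by $p+q$ on a weight whose coordinates along $\varepsilon_m$ and $\delta_n$ are $p$ and $q$. As $\pm2\alpha$ are not roots, the square of $Q=E_\alpha+E_{-\alpha}$ is $[E_\alpha,E_{-\alpha}]$. The operator $Q$ preserves $p+q$ and the remaining coordinates, and it changes the parity of $q$. Fix these coordinates and a nonzero value of $p+q$. On the corresponding subspace of $M$ the operator $Q$ is invertible, so the parts with $q$ even and $q$ odd have the same dimension. Their contributions cancel when $x_m^py_n^q$ is replaced by $(-1)^qx_m^{p+q}$.
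\end{proof}

\begin{prop}\label{order}
If $M\in\mathcal F_{m,n}$, $m+n\geq2$ and $F=\Phi(M)$, then
$$\ell_a^t\ell_b^z\,F(z,t,\dots)=\ell_b^z\ell_a^t\,F(z,t,\dots)\qquad\text{for all } a,b\in\tfrac12+\mathbb Z.$$
\end{prop}

\begin{proof}
Fix a component of $X^{m+n}$ with $z\in X_{\sgn(b)}$ and $t\in X_{\sgn(a)}$. We may assume that $F$ is not zero there, so that it is $\pm\mathcal N(M)$ after renaming the variables. Let $\mathbb K$ be the field of rational functions of the variables other than $z,t$. Call a function {\it split} if it is a finite sum of products $f(z)g(t)$, with $f\in\mathbb K(z^{1/2})$ and $g\in\mathbb K(t^{1/2})$. The assertion holds for split functions, because both orders send $f(z)g(t)$ to $\ell_b(f)\ell_a(g)$.

If $a$ and $b$ have the same sign, no factor in the denominator of (\ref{denom}) contains both $z$ and $t$. So $\mathcal N(M)$ is split.

If the signs differ, we may take the two variables to be $x=x_m$ and $y=y_n$. Write $u=u_m$ and $v=v_n$. By (\ref{denom}),
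$$\mathcal N(M)=\frac{\langle x\rangle\langle y\rangle}{u+v}\,R(u,v),$$
where
$$R(u,v)=D_{m-1,n-1}\Ch(M)\prod_{i<m}\frac{u-u_i}{v+u_i}\prod_{j<n}\frac{v-v_j}{u+v_j}\in\mathbb K(u,v).$$
On the line $v=-u$, each of the fractions in $R$ equals $-1$, and $\Ch(M)$ is independent of $u$ by Lemma \ref{susy}. Hence $R(u,-u)$ is a constant $c\in\mathbb K$. Write $R-c$ over the denominator $\prod_{i<m}(v+u_i)\prod_{j<n}(u+v_j)$. Its numerator lies in $\mathbb K[u,v]$ and is divisible by $u+v$. Therefore
$$\mathcal N(M)=c\,\frac{\langle x\rangle\langle y\rangle}{u+v}+\text{a split function}.$$
The first term has only negative powers of $x$ in its expansion at $x=\infty$, and only negative powers of $y$ in its expansion at $y=\infty$. Each of the two linear forms picks out a positive power, so each of them kills this term.
\end{proof}

\begin{theo}[Gruson--Serganova]
For all $a,b\in\frac12+\mathbb Z$, the following identities hold on $\mathcal K$:
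$$\eta_a\eta_b+\eta_b\eta_a=0,\qquad\gamma^a\gamma^b+\gamma^b\gamma^a=0,\qquad\gamma^a\eta_b+\eta_b\gamma^a=\delta_{a,b}.$$
\end{theo}

\begin{proof}
The injective map $\Phi$ carries $\gamma^a$ to $\psi_a$ and $\eta_b$ to $\psi_b^*$, by Proposition \ref{intertwine}. The last two identities follow from Lemma \ref{formal}. The first is trivial on $\mathcal K_{m,n}$ when $m+n<2$, and otherwise follows from (\ref{comm}) and Proposition \ref{order}.
\end{proof}

\begin{rem}
{\rm Invariance under $W$ is not enough for Proposition \ref{order}. Take $m=n=1$ and replace $\Ch(M)$ by $u$, so that $F=\langle x\rangle\langle y\rangle u/(u+v)$. Then $\ell^y_{-1/2}\ell^x_{1/2}F=1$, while $\ell^x_{1/2}\ell^y_{-1/2}F=0$. In \cite{GS16}, the relation between $\eta_a$ and $\eta_b$ for opposite signs is deduced from the equality $1/(1+e^\alpha)=e^{-\alpha}/(1+e^{-\alpha})$, whose two sides stand there for different power series. Proposition \ref{order} also justifies this change of expansion.}
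\end{rem}

\begin{rem}
{\rm The Fock space of \cite{GS16} is easy to locate. Take positive half-integers $a_1<\dots<a_m$ and $b_1<\dots<b_n$, and put $\lambda=\sum a_i\varepsilon_i+\sum b_j\delta_j$. By (\ref{euler}) for a Borel subgroup, the Euler characteristic $\mathcal E(\lambda)$ attached to the weight $\lambda-\rho$ has the numerator
$$\sum_{w\in W}\det(w)e^{w\lambda}=\det\big(\varphi_{a_k}(x_i)\big)\det\big(\varphi_{-b_l}(y_j)\big).$$
Proposition \ref{intertwine} then gives
$$\mathcal E(\lambda)=\gamma^{a_m}\cdots\gamma^{a_1}\gamma^{-b_n}\cdots\gamma^{-b_1}[\mathbb C],$$
where $[\mathbb C]\in\mathcal K_{0,0}$ is killed by every $\eta_b$. So the $\mathcal E(\lambda)$ span the Fock module with vacuum vector $[\mathbb C]$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bott} R. Bott, {\it Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem{GS10} C. Gruson, V. Serganova, {\it Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. London Math. Soc. 101 (2010), 852--892; arXiv:0906.0918.

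\bibitem{GS16} C. Gruson, V. Serganova, {\it Categorification of Clifford algebra via geometric induction and restriction}, arXiv:1605.02382.

\bibitem{JN} N. Jing, B. Nie, {\it Vertex operators, Weyl determinant formulae and Littlewood duality}, arXiv:1308.2792.

\bibitem{Kos} B. Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{Pen} I. Penkov, {\it Borel--Weil--Bott theory for classical Lie supergroups}, J. Soviet Math. 51 (1990), 2108--2140.

\bibitem{Ser} A. N. Sergeev, {\it Canonical bilinear form and Euler characters}, arXiv:2101.01370.

\bibitem{SV1} A. N. Sergeev, A. P. Veselov, {\it Grothendieck rings of basic classical Lie superalgebras}, Ann. of Math. 173 (2011), 663--703; arXiv:0704.2250.

\bibitem{SV2} A. N. Sergeev, A. P. Veselov, {\it Euler characters and super Jacobi polynomials}, arXiv:0905.2603.

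\bibitem{Zel} A. Zelevinsky, {\it Representations of finite classical groups. A Hopf algebra approach}, Lecture Notes in Mathematics 869, Springer, 1981.

\end{thebibliography}

\end{document}
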